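\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The exact order of growth of the Wang-Casati-Prosen counter\\ in every right-triangular billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Our starting point is a paper by Hwang, Marx, Seaward, Jitomirskaya and Olshanii [arXiv:2011.09467], which shows that the direction counter of Wang, Casati and Prosen is unbounded in the $45^\circ\!:\!45^\circ\!:\!90^\circ$ billiard. We determine its order of growth in every right triangle, rational or irrational. Along a typical trajectory of length $T$, the counter is of order exactly $\log T$ most of the time, and no window of $o(\log T)$ values holds a positive share of the time. In particular, the counter is not localized for any angle. For every rational right triangle we also prove that the counter, divided by $\log T$, obeys a Cauchy limit law.

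\tableofcontents

\section{Introduction}

Wang, Casati and Prosen \cite{WCP} attach to a trajectory in a right triangle an integer, the counter, which records how far the velocity has been rotated. In their simulations with a golden-mean angle, the distribution of the counter appeared to settle on a fixed exponential profile. They took this localization as evidence against ergodicity, and among irrational angles they expected only Liouville exceptions. Later simulations by Huang and Zhao \cite{HZ} pointed instead to a very slow spreading, with mean square of order $\log^2T$.

Hwang et al.\ \cite{HMSJO} noticed that the counter also makes sense for rational angles. For the $45^\circ\!:\!45^\circ\!:\!90^\circ$ table they proved that it is unbounded, for an explicit set of slopes and almost every starting point, with lower bounds along a sparse sequence of times. Their proof uses the reduction of this integrable table to a circle rotation. They suggested that slow growth might also lie behind the numerics of \cite{WCP}. Ergodicity of all irrational triangles has since been proved in \cite{OAI}, without a rate.

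Here we find the rate, with matching upper and lower bounds and no condition on the angle. The lower bound is the main part of the work. We show that a typical trajectory shadows a periodic orbit at some scale, and that the periodic orbits confined to few counter values are too rare to account for this.

\section{Motivation: the counter and its rate of growth}

Fix a right triangle with an acute angle $\tilde\alpha/2$. A particle moves in it at unit speed, with uniformly distributed initial position and direction. The counter starts at $K=0$ and is updated by
\begin{equation}\label{rule}
K\mapsto 1-K\quad\text{at the hypotenuse},\qquad K\mapsto -K\quad\text{at either leg}.
\end{equation}
Write $K(s)$ for its value at time $s$. We measure localization by the largest share of time spent in one window:
\[
Q_T(W)=\sup_{n\in\mathbb R}\ \frac1T\,\bigl|\{s\in[0,T]:|K(s)-n|\le W\}\bigr| .
\]

Several earlier results bear on $K$. Recurrence of the direction is studied in \cite{GT,ST}, and Vorobets \cite{V} proved ergodicity for very well approximable angles. In the isosceles table the counter reduces to an ergodic sum over a rotation, and Kesten \cite{Kes} found a Cauchy law on the scale $\log T$ for such sums. We know of no earlier determination of the order of $K$ in an irrational triangle.

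\begin{theorem}\label{main}
For every right triangle there is a constant $C$ such that:
\begin{enumerate}
\item[(a)] $\PP\bigl(|K(T)|\ge\lambda\log T\bigr)\le C/\lambda$ for all $T\ge2$ and $\lambda>0$;
\item[(b)] $\displaystyle\limsup_{T\to\infty}\EE\,Q_T(\varepsilon\log T)\le C\varepsilon^{1/4}$ for all $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $U$ be uniform on $[0,1]$ and independent of the trajectory. By Theorem~\ref{main}, the laws of $K(UT)/\log T$ are tight and none of their limits has an atom. Also, by (b) and Fatou's lemma,
\[
\limsup_{T\to\infty}|K(T)|/\log T>0\quad\text{almost surely}.
\]
\end{remark}

For rational tables we identify the limit. It shows that the tail $C/\lambda$ in (a) cannot be improved in general.

\begin{theorem}\label{cauchy}
If $\tilde\alpha/\pi$ is rational, there is $\kappa>0$ such that for all $\lambda>0$
\[
\lim_{T\to\infty}\PP\bigl(|K(UT)|\le\lambda\log T\bigr)=\frac2\pi\arctan\frac\lambda\kappa .
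\]
\end{theorem}

Below, $c$ and $C$ are positive constants that depend only on the triangle and may change from line to line.

\section{Connection between the counter and a flat metric on the plane}

Let $S$ be the plane $\mathbb C$ with the flat metric of the quadratic differential
\[
q=\frac{e^{i(2\tilde\alpha-\pi)z}}{\sin\pi z}\,dz^2 .
\]
Its Euclidean coordinates are the primitives $w=\int\sqrt q$, defined up to $w\mapsto\pm w+\text{const}$. The integers are simple \emph{poles}, that is, cone points of angle $\pi$. A geodesic that hits a pole is sent back along itself.

The argument of $q$ is constant on the line $\re z=\frac12$ and on each half of the imaginary axis. With $\alpha_+=\tilde\alpha$ and $\alpha_-=\pi-\tilde\alpha$,
\begin{equation}\label{cusp}
\sqrt q=c_\pm e^{\pm i\alpha_\pm z}\bigl(1+O(e^{-2\pi|\im z|})\bigr)\,dz,\qquad \im z\to\pm\infty .
\end{equation}
Hence $w$ is the Schwarz-Christoffel map of the strip $0<\re z<\frac12$ onto our triangle, whose size is immaterial. The right angle is at $0$, the \emph{acute vertices} are at $\pm i\infty$, and the hypotenuse is $\re z=\frac12$. The reflections in the two sides of the strip are isometries of $S$, so billiard trajectories unfold to geodesics of $S$.

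Call $E_k=\{|\re z-k|\le\frac12\}$ the $k$-th \emph{cell}. The two reflections act on $\re z$ by the maps \eqref{rule}. If the first $i$ collisions give the maps $r_1,\dots,r_i$, then $K=r_i\cdots r_1(0)$, while the geodesic is in the cell of index $k=r_1\cdots r_i(0)$. These two compositions are mutually inverse isometries of $\mathbb R$, so $K=\pm k$.

It therefore suffices to prove the theorems for the cell index $k(s)$ of a geodesic started uniformly in $E_0$. A straight segment sweeps an angle less than $\pi$ around a vertex, so $|k(T)|\le C(1+T)$.

The \emph{slope} of a tangent vector $v$, written in a coordinate $w$, is the point $\xi=v/\bar v$ of the unit circle. It does not depend on the choice of $w$, and it is constant along geodesics.

\section{The method of study: auxiliary affine deformations}

For $\tau$ in the unit disc $\D$, let $S_\tau$ be the same surface with Euclidean coordinates $(w-\tau\bar w)/\sqrt{1-|\tau|^2}$. Areas and straight lines are unchanged. The length of a segment of slope $\xi$ is multiplied by
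\begin{equation}\label{length}
P(\tau,\xi)^{-1/2},\qquad\text{where } P(\tau,\xi)=\frac{1-|\tau|^2}{|\xi-\tau|^2}.
\end{equation}
Let $d$ be the distance of the metric $|d\tau|/(1-|\tau|^2)$, and let $\D_t=\{d(0,\tau)\le t\}=\{|\tau|\le\tanh t\}$. Lengths in $S_\tau$ and $S_{\tau'}$ differ by a factor of at most $e^{d(\tau,\tau')}$. At $\tau=\xi\tanh t$, segments of slope $\xi$ are shortened by the factor $e^{-t}$.

Potential theory on such a disc is a familiar tool for compact translation surfaces \cite{F,EKZ}. Our surface has infinite area, and we use its planarity in place of compactness.

By the Ahlfors-Bers theorem \cite{AB}, there are homeomorphisms $F_\tau:\mathbb C\to\mathbb C$ that are conformal on $S_\tau$. When they are normalized at two points, $F_\tau(z)$ is holomorphic in $\tau$. The map $F_\tau$ carries the metric of $S_\tau$ to that of a differential $q_\tau(u)\,du^2$, which has simple poles on $F_\tau(\mathbb Z)$ and no zeros.

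Near a point $p\notin\mathbb Z$ we can write $F_\tau=\Psi_\tau(w-\tau\bar w)$. Cauchy's formula over a fixed circle in the $w$-plane shows that $\Psi_\tau(\cdot)$ is jointly holomorphic in both variables. Since $|q_\tau(F_\tau(p))|=|\Psi_\tau'|^{-2}/(1-|\tau|^2)$,
\begin{equation}\label{drift}
\log|q_\tau(F_\tau(p))|-2\log\cosh d(0,\tau)\quad\text{is harmonic in }\tau .
\end{equation}

From now on $t$ is large. Let $\mathcal B=\{|\im z|\le C_0t\}$. By \eqref{cusp}, we can fix $C_0$ so that every point outside $\mathcal B$ is within distance $e^{-3t}$ of an acute vertex, and $E_0\setminus\mathcal B$ has area at most $e^{-t}$. Put $h=C_1t$, where $C_1$ is a sufficiently large constant. The next lemma is a form of Teichm\"uller's module theorem \cite{T} with a holomorphic parameter.

\begin{lemma}\label{annulus}
Let $L\ge2h$. There are M\"obius maps $N_\tau$, $\tau\in\D_{2t}$, and a harmonic function $m\ge0$ on $\D_{2t}$ with $0<m(0)\le Ct/L$, such that $G_\tau=N_\tau\circ F_\tau$ has the following properties. For $z\in\mathcal B\cup\{\infty\}$, the value $G_\tau(z)$ is holomorphic in $\tau$, satisfies $0<|G_\tau(z)|\le4$, and satisfies
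\begin{equation}\label{thin}
\bigl|\log|G_\tau(z)|\bigr|\le Cm(\tau)^{1/3}\qquad\text{if }m(\tau)\le m_0,
\end{equation}
where $m_0>0$ is absolute. For $z,z'\in\mathcal B$ with real parts in $[-4L,4L]$,
\begin{equation}\label{sep}
|G_0(z)-G_0(z')|\ge c|z-z'|/L,\qquad |G_0(z)-G_0(\infty)|\ge c .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cusp}, near $+i\infty$ we can take $w=\text{const}\cdot e^{i\alpha_+\zeta_0}$ with $\zeta_0=z+O(e^{-2\pi\im z})$. Then
\[
\zeta_\tau=\zeta_0+(i\alpha_+)^{-1}\log(1-\tau\bar w/w)
\]
is a conformal coordinate on $S_\tau$. The map $\zeta_0\mapsto\zeta_\tau$ lifts a linear map of the punctured plane, so it is a homeomorphism. It moves points by at most $Ct$. We proceed in the same way near $-i\infty$. If $C_1$ is large, then $\Phi_\tau=F_\tau\circ\zeta_\tau^{-1}$ is defined and injective on $\{|\im\zeta|>h\}$, is holomorphic in $(\tau,\zeta)$, and omits $F_\tau(\mathcal B)\cup\{\infty\}$.

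Identify the upper of these half-planes with $|\omega|<1$, and the lower with $|\omega|>1$, by
\[
\omega=\frac{\zeta-iL}{\zeta+iL-2ih}\qquad\text{and}\qquad\omega=\frac{\zeta-iL+2ih}{\zeta+iL}.
\]
There is a unique $N_\tau$, holomorphic in $\tau$, for which the two pieces of $N_\tau\circ\Phi_\tau$ take the form
\[
f(\omega)=\sum_{n\ge1}a_n\omega^n,\qquad g(\omega)=\omega+\sum_{n\ge0}b_n\omega^{-n}.
\]
Put $m=-\log|a_1|$. The values $G_\tau(z)$ in the statement are omitted by $f$ and $g$. They are therefore nonzero, and Koebe's theorem for $1/g(1/\omega)$ bounds them by $4$.

The images of $f$ and $g$ are disjoint, so the area theorem gives $\sum n|a_n|^2+\sum n|b_n|^2\le1$. Thus $m\ge0$, and the terms other than $|a_1|^2$ add up to at most $2m$. Suppose that $\delta=m^{1/3}$ is small. By Cauchy-Schwarz, $|f-a_1\omega|\le C\delta$ on $|\omega|=1-\delta$, and $|g-\omega-b_0|\le C\delta$ on $|\omega|=1+\delta$. So the image of $f$ contains the disc $|u|<1-C\delta$, while the complement of the image of $g$ lies in $|u-b_0|\le1+C\delta$. This forces $|b_0|\le2C\delta$ and proves \eqref{thin}.

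Finally, $G_0$ is the M\"obius map $(1-h/L)(z-iL)/(z+iL)$, up to errors $O(e^{-L})$ in its coefficients, and $m(0)=-2\log(1-h/L)+O(e^{-L})$. This gives the remaining claims.
\end{proof}

Run a Brownian motion in $\D$ from $0$. By \emph{the path} we mean this motion up to its exit from $\D_t$. Fix a constant $c_0>0$ that is small compared with the constants in \eqref{sep}. We say that $z$ \emph{strays} if $|G_\tau(z)-G_0(z)|\ge c_0$ for some $\tau$ on the path.

\begin{lemma}\label{stray}
A given point of $\mathcal B\cup\{\infty\}$ strays with probability at most $Ct/L$. Given $5L$ such points, the probability that at least one strays is at most $Ct(\log L)^3/L$.
\end{lemma}

\begin{proof}
Along the path, $m$ is a nonnegative martingale, so it reaches a level $x$ with probability at most $m(0)/x$. Also, $\log G_\tau(z)$ is a time-changed planar Brownian motion. Such a motion travels a distance $r$ without leaving a strip of width $\delta$ with probability at most $Ce^{-cr/\delta}$.

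Let $\sigma_j$ be the first time at which $m\ge8^{-j}m_0$, or the final time if there is none. For large $j$ we have $\sigma_j=0$. By \eqref{thin}, between $\sigma_{j+1}$ and $\sigma_j$ the motion $\log G_\tau(z)$ stays in a strip of width $C2^{-j}$. If $z$ strays and $m$ stays below $m_0$, then for some $j\ge0$ this motion travels at least $c(3/4)^j$ during that stage. The probability of straying is therefore at most
\[
Cm(0)\Bigl(1+\sum_{j\ge0}8^je^{-c(3/2)^j}\Bigr)\le Ct/L .
\]

For the second claim, take $\delta=c'/\log L$ with $c'$ small. The function $m$ reaches $\delta^3$ with probability at most $m(0)/\delta^3$. Each point strays before that with probability at most $Ce^{-c/\delta}\le L^{-2}$.
\end{proof}

\section{An upper bound on the growth}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $t=\log T$ is large. By dyadic summation it suffices to show, for integers $2h\le L\le CT$, that
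\begin{equation}\label{dyadic}
\PP(L\le|k(T)|\le2L)\le Ct/L .
\end{equation}
Let $\mu$ be area times the uniform law of the direction. The geodesic flow of $S$ preserves $\mu$ and the slope. Let $X$ be the set of unit vectors based in $E_0\cup\dots\cup E_{L-1}$ whose cell index changes, in time $T$, by an amount of modulus between $L$ and $2L$. By translation symmetry, \eqref{dyadic} amounts to $\mu(X)\le Ct$.

For a vector in $X$ with slope $\xi$, put $\tau=\xi\tanh t$, and let $z,z'$ be the endpoints of its trajectory. Both have real part in $[-4L,4L]$. Discard the vectors for which $z$ or $z'$ lies outside $\mathcal B$. They have measure at most $CLe^{-t}\le C$. Also discard those for which $|G_\tau-G_0|\ge c_0$ at $z$ or at $z'$. Since $\tau$ has the law of the endpoint of the path, Lemma~\ref{stray} and the invariance of $\mu$ bound their measure by $CL\cdot t/L$.

For the remaining vectors, \eqref{sep} shows that the image of the trajectory under $G_\tau$ has spherical length at least $c$. The trajectory has length $1$ in $S_\tau$. Let $\rho_\tau$ be the derivative of $G_\tau$ as a map from $S_\tau$ to the unit sphere. By Cauchy-Schwarz, the average of $\rho_\tau^2$ along the trajectory is at least $c^2$. But $\int_S\rho_\tau^2\,dA=4\pi$ for every $\tau$. By the invariance of $\mu$, these vectors have measure at most $C$.
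\end{proof}

\section{Growth for (periodic) auxiliary trajectories}

A closed geodesic of $S$ that avoids the poles has constant slope, so it is a Jordan curve. By Gauss-Bonnet it encloses exactly two poles. When pushed inward, it collapses onto a segment joining them. We call this segment, together with the maximal family of parallel closed geodesics around it, a \emph{cylinder} $Z$.

Thus $Z$ is a topological disc. It is the quotient of a strip $\mathbb R\times(-b,b)$ by the half-turns about $(0,0)$ and $(l/2,0)$, and its area is $|Z|=lb$. We have $l\ge c$. We also have $b\le C$, because the strip contains no acute vertex.

Let $\xi_Z$ be the slope of $Z$. For $p\in Z$ at height $y(p)\in[0,b)$, put
\[
M(Z,p)=\frac{b-y(p)}{l},\qquad M_\tau(Z,p)=M(Z,p)\,P(\tau,\xi_Z).
\]
By \eqref{length}, $M_\tau(Z,p)$ is the modulus in $S_\tau$ of the part of $Z$ outside the closed geodesic through $p$. It is harmonic in $\tau$. Let $\mathscr Z(p)$ be the set of cylinders containing $p$ with $M(Z,p)\ge e^{-2t}$. It includes every cylinder with $M_\tau(Z,p)\ge1$ for some $\tau\in\D_t$.

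\begin{lemma}\label{pairs}
Let $p\ne p'$ have real parts in $[-t,t]$. Then
\[
\sum M(Z,p)\le2\log^+\frac{Ct}{|p-p'|},
\]
where the sum is over those $Z\in\mathscr Z(p)$ that contain $p'$ at height at most $(b+y(p))/2$.
\end{lemma}

\begin{proof}
For such a $Z$, the disc of points of height at most $(3b+y(p))/4$ is at distance at least $ce^{-2t}$ from the acute vertices. So it lies in $\mathcal B$. We may thus assume $p,p'\in\mathcal B$. Apply Lemma~\ref{annulus} with $L=2h$. The function
\[
u(\tau)=\log\frac8{|G_\tau(p)-G_\tau(p')|}
\]
is harmonic and nonnegative on $\D_{2t}$, and $u(0)\le\log(Ct/|p-p'|)$.

The annulus between the heights $(b+y(p))/2$ and $(3b+y(p))/4$ has modulus $M_\tau/4$. Its image lies in the disc of radius $4$ and surrounds $G_\tau(p)$ and $G_\tau(p')$. Gr\"otzsch's inequality gives $u\ge\frac\pi2M_\tau-\log4$. Hence $u\ge M_\tau$ wherever $M_\tau\ge3$.

For each $\tau$, at most one cylinder has $M_\tau(Z,p)\ge3$. Indeed, given two, the shorter of their closed geodesics through $p$ cannot leave the other cylinder. It lifts to a complete line in the strip, so it is parallel to the strip, and the cylinders coincide.

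On $\partial\D_{2t}$, the set where $P(\tau,\xi_Z)<3e^{2t}$ carries a share $O(e^{-t})$ of the integral of $P$. So the mean of $M_\tau\mathbf 1_{\{M_\tau\ge3\}}$ over this circle is at least $M(Z,p)/2$. Summing over $Z$ and using the mean value property of $u$ proves the lemma.
\end{proof}

Taking $p'$ at flat distance $e^{-3t}$ from $p$, so that $|p-p'|\ge ce^{-6t}$, we obtain
\begin{equation}\label{total}
\sum_{Z\in\mathscr Z(p)}M(Z,p)\le Ct\qquad(p\in E_0).
\end{equation}

Now fix $0<\varepsilon<1/10$, and let $I$ be the union of the cells $E_k$ with $|k|\le8\varepsilon t$. Call $Z$ \emph{concentrated} if $|Z\cap I|\ge\varepsilon^{1/4}|Z|$.

The hypotenuses lift to disjoint chords of length at most $C$ that cross the strip of $Z$ and cut it into trapezoids. The total width at height $y$, per period, of the trapezoids lying over $I$ is affine in $y$. By the half-turn symmetry it is also even, so it is constant. Thus \emph{every closed geodesic of $Z$ spends the same share $|Z\cap I|/|Z|$ of its period in $I$.}

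\begin{proposition}\label{rare}
Let $\Theta(p)$ be the sum of $M(Z,p)$ over the concentrated $Z\in\mathscr Z(p)$. For large $t$,
\[
\int_{E_0}\Theta\,dA\le C\varepsilon^{1/4}t .
\]
\end{proposition}

\begin{proof}
If $Z$ is concentrated, the points of $Z\cap I$ of height at most $b/2$ have area at least $\varepsilon^{1/4}|Z|/2$. Integrating Lemma~\ref{pairs} over $p'\in I$ gives, for each $p\in E_0$,
\[
\sum_{Z\in\mathscr Z(p)\text{ concentrated}}M(Z,p)\,|Z|\le C\varepsilon^{-1/4}\cdot\varepsilon t\log(1/\varepsilon).
\]
Next, $M(Z,p)\le b/l$, and every cylinder has an integer translate containing the pole $0$. Grouping the cylinders into translation classes and using \eqref{total}, we get
\[
\int_{E_0}\sum_{Z\in\mathscr Z(p)}\frac{M(Z,p)}{|Z|}\,dA(p)\le\sum_{Z\in\mathscr Z(0)}M(Z,0)\le Ct .
\]
Cauchy-Schwarz now gives $\int_{E_0}\Theta\,dA\le Ct\,\varepsilon^{3/8}\sqrt{\log(1/\varepsilon)}$.
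\end{proof}

\begin{lemma}\label{shadow}
Suppose that $Z\ni p$ is not concentrated and that $|\xi-\xi_Z|\le cM(Z,p)$, with $c$ small enough. Then a geodesic from $p$ with slope $\xi$ spends at most $C\varepsilon^{1/4}l$ of the time interval $[0,l]$ in $I$.
\end{lemma}

\begin{proof}
In the strip, the geodesic has $|dy/dx|\le C|\xi-\xi_Z|$, so it stays inside up to time $l$. The chords have $|dx/dy|\le C/b$, and for small $c$ the product of these two bounds is at most $\frac12$. The horizontal extent of a visit to a trapezoid is then at most twice the greatest width of that trapezoid, hence at most four times its width at $y=0$. The trapezoids visited lie within a bounded number of periods.
\end{proof}

\section{Constructing a periodic orbit next to a typical trajectory}

Fix $p\in E_0\setminus\{0\}$ and normalize $F_\tau(p)=0$, $F_\tau(1)=1$. By \eqref{drift}, $\log|q_\tau(0)|$ gains about $2t$ in mean along the path. We will show that only cylinders can supply this gain. A similar balance between curvature and cylinder moduli underlies the formula of Eskin, Kontsevich and Zorich \cite{EKZ}.

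We use the following quantities, measured in $S_\tau$.
\begin{itemize}
\item $R(\tau)$ is the supremum of the radii of the discs on which the exponential map at $p$ is defined and at most two-to-one.
\item $\ell_0(\tau)$ is the radius of the largest embedded pole-free Euclidean disc about $p$.
\item For $n\ge1$, $\ell_n(\tau)$ is the infimum of $\ell_0(\tau)$ and of the lengths of the smooth Jordan curves that enclose $p$ and between $1$ and $n$ poles.
\end{itemize}
Their logarithms are $1$-Lipschitz in $\tau$. A curve that encloses a pole meets the real axis, so if it is short in $S$, its interior is small. Hence $\inf_n\ell_n(0)>0$. For $t$ large depending on $p$, it follows that
\begin{equation}\label{crude}
\ell_n(\tau)\ge e^{-2t}\qquad(n\ge0,\ \tau\in\D_t).
\end{equation}

\begin{lemma}\label{unique}
For each $n\ge1$ there is $\eta_n\in(0,\frac12)$ with the following property. Let $\Gamma$ enclose $p$ and exactly $n$ poles, and have length $\lambda<\eta_n\ell_{n-1}(\tau)$ in $S_\tau$. Then $F_\tau(\Gamma)$ is homotopic, in the complement of $0$ and the poles, to a circle centered at $0$. In particular, the class of $\Gamma$ is determined by $p$, $n$ and $\tau$.
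\end{lemma}

\begin{proof}
Let $\psi$ map $\D$ conformally onto the interior of $F_\tau(\Gamma)$, with $\psi(0)=0$. Write
\[
\psi^*q_\tau=\frac{e^{H(\omega)}\,d\omega^2}{\prod_{j=1}^n(\omega-\omega_j)} .
\]
By subharmonicity, the mean of $|e^{H/2}|$ on each circle $|\omega|=r<1$ is at most $2^{n/2}\lambda$.

The curve $\Gamma$ misses the flat disc of radius $\ell_0/2$ about $p$, since otherwise it would lie in a pole-free disc. Schwarz's lemma gives $|\psi^*q_\tau(0)|\ge\ell_0^2/4$. Thus $\prod|\omega_j|\le2^{n+2}\eta_n^2$, and for small $\eta_n$ some $|\omega_j|$ is less than $1/200$.

Suppose that another $|\omega_j|$ exceeds $1/100$. Choose a circle $|\omega|=r$, with $1/200<r<1/100$, at distance at least $c/n$ from all the $\omega_j$. It encloses between $1$ and $n-1$ poles, and its flat length is at most $\lambda$ times a constant depending on $n$. For small $\eta_n$ this contradicts the definition of $\ell_{n-1}$.

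So all $|\omega_j|\le1/100$. By Koebe's theorems, the circle of radius $|\psi'(0)|/8$ lies inside $F_\tau(\Gamma)$ and encloses all $n$ poles.
\end{proof}

\begin{lemma}\label{typical}
There is $c_1>0$ with the following property. For every $n_0$ there is $A$ such that, if $p$ is uniform in $E_0$ and independent of the path, then with probability tending to $1$ as $t\to\infty$, every $\tau$ on the path satisfies
\begin{equation}\label{good}
\#\{j\in\mathbb Z:|F_\tau(j)|<c_1\}\le t^3,\qquad R(\tau)\le t^3,\qquad \ell_{n_0}(\tau)\ge t^{-A}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The poles.} For each power of two $L\ge t^2$, apply Lemma~\ref{stray} to $p$, $\infty$ and the integers in $[-2L,2L]$. With probability $1-o(1)$, none of these points strays for any $L$. For $L\le|j|\le2L$, \eqref{sep} and $|G_\tau|\le4$ then give
\[
|F_\tau(j)|=\frac{|G_\tau(j)-G_\tau(p)|\,|G_\tau(1)-G_\tau(\infty)|}{|G_\tau(1)-G_\tau(p)|\,|G_\tau(j)-G_\tau(\infty)|}\ge c_1 .
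\]

\emph{Discretization.} Let $\tau_0=0$, and let $\tau_{i+1}$ be the point where the motion next reaches distance $1$ from $\tau_i$. We keep only the $\tau_i$ reached before the exit from $\D_t$. Each has a rotation-invariant law. The sequence $\log\cosh d(0,\tau_i)-i\log\cosh1$ is a martingale, so the expected number of points kept is $O(t)$. With probability $1-o(1)$ there are at most $t^2$. By the Lipschitz property, it suffices to bound $R$ and $\ell_{n_0}$ at these points.

\emph{The bound on $R$.} Choose a vector $v$ at $p$ uniformly in the disc of $S_{\tau_i}$-radius $t^2$. If $R(\tau_i)>t^2$, a comparison of areas shows that $\exp_pv$ lies in a cell with $|k|\ge ct^4$ with conditional probability at least $\frac12$. On the other hand, in $S$ the vector $v$ has length at most $t^2e^t$, and its direction is uniform and independent of its length. Theorem~\ref{main}(a) gives $\PP(R(\tau_i)>t^2)\le Ct^{-3}$. Now sum over $i\le t^2$.

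\emph{The bound on $\ell_0$.} The segments of $S_\tau$-length $t^{-2}$ that issue from the three corners of one cell cover an area at most $Ct^{-4}$. The map $z\mapsto z+1$ is an isometry from $S_\tau$ to $S_{\tau'}$, where $\tau'$ is a fixed rotation of $\tau$. Summing over translates and using rotation invariance, we find that $p$ is within $S_{\tau_i}$-distance $t^{-2}$ of a pole or an acute vertex with probability at most $Ct^{-4}$. We may exclude this for all $i\le t^2$.

Suppose that nevertheless $\ell_0(\tau_i)<t^{-5}$. Then $\exp_p$ identifies two vectors shorter than $t^{-5}$, by a translation or by a half-turn. A half-turn would have a pole at its center. So $p$ lies on a closed geodesic of length at most $2t^{-5}$, whose cylinder has $M_{\tau_i}(Z,p)\ge t^3/4$. By \eqref{total}, the nonnegative martingale $\sum_{Z\in\mathscr Z(p)}M_\tau(Z,p)$ reaches this level with probability $O(t^{-2})$.

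\emph{The bound on $\ell_n$.} We use induction on $n$, in the spirit of \cite{KMS}. Consider a homotopy class of Jordan curves in $\mathbb C\setminus(\mathbb Z\cup\{p\})$. The infimum $\lambda_\tau$ of their lengths in $S_\tau$ is the length of a taut closed chain of straight segments (see \cite[Section~2]{DLR}; self-crossings do not lower the infimum, by \cite{HS}). Tautness is the condition that angles be at least $\pi$, and linear maps preserve it. So one chain serves for all $\tau$. By \eqref{length},
\[
\lambda_\tau^{-2}=\Bigl(\sum_j\lambda_jP(\tau,\xi_j)^{-1/2}\Bigr)^{-2},
\]
where $\lambda_j$ and $\xi_j$ are the lengths and slopes of the segments in $S$. This is a concave function of positive harmonic functions, hence superharmonic. So from any starting point, Brownian motion ever multiplies $\lambda_\tau$ by a factor below $\delta$ with probability at most $\delta^2$.

Assume that $\ell_{n-1}(\tau_i)\ge\beta=t^{-A'}$ for all $i$, with $t$ so large that $\ell_n(0)\ge\beta$. Suppose that $\ell_n(\tau_j)<\eta_n\beta t^{-2}$ for some $j$. A curve responsible for this encloses exactly $n$ poles. Let $i$ be the first index at which its class has $\lambda_{\tau_i}<\eta_n\beta$. Then $\lambda_{\tau_i}\ge\eta_n\beta/e$, and by Lemma~\ref{unique} the class is determined by $p$ and $\tau_i$. Its length is later multiplied by a factor below $et^{-2}$. By the strong Markov property, this has probability $O(t^{-4})$ for each $i$. Summing over $i\le t^2$ completes the induction.
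\end{proof}

\begin{proposition}\label{cyl}
There is $C_2$, depending only on the triangle, with the following property. Let $n_0\ge4$, and let $t$ be large depending on $p$ and $n_0$. If $\tau\in\D_t$ satisfies \eqref{good}, then
\[
\log|q_\tau(0)|\le4\pi\sup_{Z\ni p}M_\tau(Z,p)+C_2t/n_0 ,
\]
where an empty supremum is $0$.
\end{proposition}

\begin{proof}
Let $x_1\le x_2\le\cdots$ be the logarithms of the moduli of the poles of $q_\tau$. Put
\[
n(x)=\#\{j:x_j<x\},\qquad\phi(x)=\log|q_\tau(0)|+2x-\sum_j(x-x_j)_+ .
\]
The function $\phi$ is concave, with slope $2-n(x)$. For given $x$ and $n=n(x)$, use the variable $\omega=e^{-x}u$ and write, on $|\omega|<1$,
\[
q_\tau(u)\,du^2=\frac{e^{H(\omega)}\,d\omega^2}{\prod_{j\le n}(\omega-\omega_j)},\qquad\text{so that}\quad\re H(0)=\phi(x).
\]

Pole-free Euclidean discs in $S_\tau$ have radius at most $Ce^t$. Bloch's theorem, applied to $\int\sqrt{q_\tau}$, therefore gives $|q_\tau(u)|\operatorname{dist}(u,\text{poles})^2\le Ce^{2t}$. Apply this on a circle $|\omega|=r\in[\frac12,\frac34]$ at distance at least $c/(n+1)$ from the poles. By the maximum principle, $\re H\le2t+C(n+1)$ on $|\omega|\le\frac12$. The Borel-Carath\'eodory inequality then gives
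\begin{equation}\label{BC}
|H(\omega)-H(0)|\le8|\omega|\bigl(2t+C(n+1)-\phi(x)\bigr),\qquad|\omega|\le\tfrac14 .
\end{equation}

\emph{Step 1: lower bounds on $\phi$.} Let $x\ge x_1+3\log t$. Averaging $\sum_j\log\bigl|r-|\omega_j|\bigr|$ over $r\in[t^{-2}/2,t^{-2}]$, we find a circle on which $\prod|\omega-\omega_j|\ge t^{-Cn}$. It encloses between $1$ and $n$ poles, so its flat length is at least $\ell_n$. With \eqref{BC}, this gives
\[
(1-8t^{-2})\,\phi(x)\ge2\log\ell_n-Cn\log t .
\]
By \eqref{good} and \eqref{crude}, there is $A''$ depending on $n_0$ such that
\begin{equation}\label{lower}
\phi(x)\ge-A''\log t\quad\text{if }n\le n_0,\qquad\phi(x)\ge-5t-Cn\log t\quad\text{for all }n.
\end{equation}

\emph{Step 2: $\max\phi=\phi(x_2)\le C\log t$.} First take $x=x_1$, so that $n=0$. If $\phi(x_1)\ge0$, then \eqref{BC} gives $H=H(0)+O(1/t)$ on $|\omega|\le t^{-2}$. The flat coordinate is univalent there, so $R\ge ct^{-2}e^{\phi(x_1)/2}$. Hence $\phi(x_1)\le C\log t$. This settles the case $x_2\le x_1+3\log t$.

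Otherwise take $x=x_2$, so that $n=1$ and $|\omega_1|\le t^{-3}$, and suppose $\phi(x_2)\ge0$. On the double cover $\omega=\omega_1+\chi^2$, $|\chi|\le1/(2t)$, we have $\sqrt{q_\tau}=2e^{H(0)/2}(1+O(1/t))\,d\chi$. The point $p$ lies at $|\chi|\le t^{-3/2}$. So $R\ge ct^{-1}e^{\phi(x_2)/2}$, and again $\phi(x_2)\le C\log t$.

\emph{Step 3: $x_3-x_2\le2\pi\sup_ZM_\tau(Z,p)+4\log t$.} We may assume $x_3-x_2\ge4\log t$. Take $x=x_3$, so that $n=2$. By \eqref{BC} and \eqref{lower}, $|H'|\le Ct$ on $|\omega|\le\frac18$. Substitute
\[
\omega=\frac{\omega_1+\omega_2}2+\delta\cos\chi,\qquad\delta=\frac{\omega_1-\omega_2}2,\qquad|\im\chi|\le Y=\log\frac1{t^2|\delta|}.
\]
The differential becomes $-e^Hd\chi^2$. Its square root is
\[
\gamma\bigl(1+O(t^{-1}e^{|\im\chi|-Y})\bigr)\,d\chi ,
\]
where $\gamma$ is the mean of the coefficient over a real period. The flat coordinate is therefore $\gamma(\chi+E(\chi))$, where $E$ is odd and $2\pi$-periodic, and $|E|,|E'|\le C/t$. This exhibits a cylinder of circumference $2\pi|\gamma|$ that extends at least to the height $(Y-1)|\gamma|$.

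At $p$ we have $e^{|\im\chi|}\le2|\cos\chi|+1\le3e^{x_2-x_3}/|\delta|$. So $p$ lies in this cylinder, and $2\pi M_\tau(Z,p)\ge x_3-x_2-2\log t-C$.

\emph{Step 4: summation.} Let $J=[x_1+3\log t,\log c_1]$, possibly empty. By Step~2,
\[
\log|q_\tau(0)|=\phi(x_1)-2x_1\le2|J|+C\log t .
\]
Step~3 bounds the length of the part of $J$ where $n=2$. Where $n=1$, and where $3\le n\le n_0$, the function $\phi$ is monotone with $|\phi'|\ge1$. By Steps~1 and~2, these parts have length $O_{n_0}(\log t)$.

Where $2^in_0<n\le2^{i+1}n_0$, the slope is at most $-2^{i-1}n_0$. By \eqref{lower}, this part has length at most $Ct/(2^in_0)+C\log t$. By \eqref{good}, only $O(\log t)$ values of $i$ occur. Altogether,
\[
|J|\le2\pi\sup_ZM_\tau(Z,p)+Ct/n_0+O_{n_0}(\log^2t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume $\varepsilon<1/10$. Put $t=\frac14\log T$ and fix $n_0\ge4\varepsilon^{-1/4}$. Define
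\[
V(\tau)=4\pi\sum_{Z\in\mathscr Z(p)\text{ concentrated}}M_\tau(Z,p)+\frac{2C_2t}{n_0}-\log|q_\tau(0)| .
\]
The sum is finite by \eqref{total}. For $t$ large depending on $p$, we have $0<V(0)\le4\pi\Theta(p)+3C_2t/n_0$.

By \eqref{drift}, $V+2\log\cosh d(0,\tau)$ is harmonic. Stop the path at the first zero of $V$. Optional stopping shows that $V$ stays positive on the whole path with probability at most $V(0)/(2\log\cosh t)$. By Proposition~\ref{rare}, the average of this probability over $p\in E_0$ is at most $C\varepsilon^{1/4}+o(1)$.

Suppose that $V(\tau)=0$ at a point of the path where \eqref{good} holds. Proposition~\ref{cyl} then shows that $\sup_ZM_\tau(Z,p)$ exceeds the sum over the concentrated cylinders by at least $C_2t/(4\pi n_0)$. In view of Lemma~\ref{typical}, with probability at least $1-C\varepsilon^{1/4}-o(1)$ the path reaches a point where
\[
M_\tau(Z,p)\ge\sqrt t\quad\text{for some }Z\in\mathscr Z(p)\text{ that is not concentrated}.
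\]
At the first such point, $|\tau-\xi_Z|\le2M(Z,p)/\sqrt t$, because $P(\tau,\xi_Z)\le2/|\tau-\xi_Z|$.

Continue the Brownian motion until it hits the unit circle, at a point $\xi$. With conditional probability $1-O(t^{-1/2})$, Lemma~\ref{shadow} applies to $\xi$. Moreover, $\xi$ is uniform and independent of $p$, and the period of $Z$ satisfies $l\le Ce^{2t}=C\sqrt T$.

Call a unit vector \emph{mobile} if, for some $0<l\le C\sqrt T$, its trajectory spends at most $C\varepsilon^{1/4}l$ of the interval $[0,l]$ within $8\varepsilon t=2\varepsilon\log T$ cells of its initial cell. We have shown that a random vector fails to be mobile with probability at most $C\varepsilon^{1/4}+o(1)$. The flow on $S/\mathbb Z$ preserves Liouville measure. So the same bound holds for the expected share of $[0,T]$ during which the velocity vector is not mobile.

Finally, take any window $|k-n|\le\varepsilon\log T$. Each time at which the particle is in the window and mobile begins an interval, of length at most $C\sqrt T$, in which the window has share at most $C\varepsilon^{1/4}$. Up to arbitrarily small measure, the union of these intervals is covered by finitely many of them with overlap at most two. So these times have measure at most $2C\varepsilon^{1/4}(T+C\sqrt T)$, whatever $n$ is. Adding the times that are not mobile proves (b) for $k$. A window for $K$ is covered by two windows for $k$.
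\end{proof}

\section{Rational billiards: the Cauchy law}

Let $\tilde\alpha/\pi$ be rational, and choose $N\ge1$ with $e^{2i\tilde\alpha N}=1$. Then $q$ descends to the sphere $\Sigma=(\mathbb C/N\mathbb Z)\cup\{\pm i\infty\}$, a compact half-translation surface on which we mark both ends. Normalize $F_\tau(0)=0$ and $F_\tau(N)=N$, so that $F_\tau(z+N)=F_\tau(z)+N$. The argument below is a relative of the winding laws of Spitzer \cite{Sp} and of Guivarc'h and Le Jan \cite{GL}.

We use four known facts. They extend to half-translation surfaces with marked points by passing to branched covers. Let $\Sigma_{t,\xi}$ be the deformation at $\tau=\xi\tanh t$, rotated so that the slope $\xi$ is vertical.
\begin{enumerate}
\item[(i)] For uniform $\xi$, the laws of $\Sigma_{t,\xi}$, $t\ge0$, are tight in the stratum \cite{EM}.
\item[(ii)] $SL(2,\mathbb R)$-orbit closures are linear in period coordinates, each carries an ergodic invariant probability measure $\nu$ of Lebesgue class, and there are countably many of them \cite{EMM}.
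\item[(iii)] For almost every $\xi$, the ray $t\mapsto\Sigma_{t,\xi}$ equidistributes for the measure $\nu$ of the orbit closure \cite{CE}.
\item[(iv)] On every compact surface, the foliation of almost every slope is ergodic \cite{KMS}.
\end{enumerate}

\begin{lemma}\label{twopoint}
There is $\kappa\ge0$ such that for almost every pair $p,p'$, and uniform $\xi$,
\[
\EE\exp\bigl(ia\re(F_\tau(p')-F_\tau(p))\bigr)\to e^{-\kappa\lambda},\qquad\tau=\xi\tanh t,
\]
whenever $t\to\infty$ and $at\to\lambda>0$.
\end{lemma}

\begin{proof}
Mark $p$ and $p'$ on $\Sigma$. The orbit closure of the marked surface projects densely to that of $\Sigma$. Either it is the full preimage, or by linearity it meets the fiber over $\Sigma$ in a null set. By (ii), almost every pair gives the full preimage, and hence the same measure $\nu$.

Write $F_\tau(p')-F_\tau(p)=X+iY$. Then $e^{2\pi i(X+iY)/N}$ is a cross-ratio of the four marked points. It is a continuous function on the stratum, and as a holomorphic function of $\tau$ it omits $0$, $1$ and $\infty$. Take a smooth convex $\varphi$ with $\varphi(y)=|y|$ for $|y|\ge1$, and put $\Lambda=\varphi''(Y)|\nabla X|^2$, with derivatives taken in the metric $d$. By the Schwarz-Pick lemma, $|\nabla X|$ is bounded where $|Y|\le1$. So $\Lambda$ is a bounded continuous function on the stratum. Put $\kappa=\frac12\int\Lambda\,d\nu$.

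The function $u=e^{iaX-a\varphi(Y)}$ satisfies $|u|\le1$ and $\Delta u=-a\Lambda u+O(a^2)$. Let $v(r)$ be its mean over $\partial\D_r$. Then $v''+2\coth(2r)v'$ is the mean of $\Delta u$, which gives $v'=O(a\min(r,1))$. Integrating, we get for $r\le t$
\[
v(r)=1-\frac a2\,\EE\int_0^r(\Lambda u)(\xi\tanh s)\,ds+o(1).
\]

We claim that $\Lambda$ can be replaced here by $2\kappa$. By (i), over a stretch of the ray of fixed length $\rho$, the function $u$ changes by $o(1)$ in probability, uniformly in the position of the stretch. So up to an error $o(1)$, we may replace $\Lambda$ by its average $\Lambda_\rho$ over the next $\rho$ units of the ray. By (iii), replacing $\Lambda_\rho$ by $2\kappa$ costs at most $\lambda\int|\Lambda_\rho-2\kappa|\,d\nu+o(1)$. The integral tends to $0$ as $\rho\to\infty$, since the Teichm\"uller flow is ergodic for $\nu$. This proves the claim.

Thus $v(r)=1-a\kappa\int_0^rv+o(1)$, uniformly for $r\le t$. Gronwall's inequality gives $v(t)\to e^{-\kappa\lambda}$. Finally, $Y$ is tight by (i), so $a\varphi(Y)\to0$ in probability.
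\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
Fix $\lambda>0$ and $\rho>1$. Put $a=\lambda/\log T$, $t=\log(T/\rho)$ and $\tau=\xi\tanh t$. The function $g(z)=e^{ia\re(z-F_\tau(z))}$ is well defined on $\Sigma$.

On $L^2(\Sigma_{t,\xi})$, with normalized area, let $A_r$ and $B_r$ be the averages over vertical and horizontal segments $[-r,r]$. Let $\Pi$ be the projection onto the constants. A trajectory of slope $\xi$ and duration $T$ is a vertical segment of length $\rho$.

Let $z,z'\in S$ be the ends of a lifted vertical or horizontal segment of bounded length, with uniform starting point. The difference $F_\tau(z')-F_\tau(z)$ depends continuously on the surface and the segment, as long as the segment misses $\pm i\infty$. By (i), it is bounded in probability.

For vertical segments this gives
\[
\EE\,e^{iak(UT)}=\EE\langle A_\rho g,g\rangle+o(1).
\]
Horizontal segments are short in $S$, so for them $\re(z'-z)$ is bounded as well. Hence $\|B_1g-g\|\to0$ in probability. Since $\|A_\rho-A_\rho A_1\|\le C/\rho$, we obtain, in probability,
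\[
\|A_\rho g-\Pi g\|\le h_\rho(\Sigma_{t,\xi})+C/\rho+o(1),\qquad h_\rho=\|(A_\rho-\Pi)A_1B_1\|_{\mathrm{HS}} .
\]

The kernel of $A_1B_1$ counts paths made of one vertical and one horizontal segment, each of length at most $1$. It is bounded locally uniformly on the stratum, and it converges almost everywhere when the surfaces converge. The same holds for $A_\rho A_1B_1$. So $h_\rho$ is continuous on the stratum. By the mean ergodic theorem, $h_\rho\to0$ as $\rho\to\infty$ at every surface whose vertical foliation is ergodic.

By (i), every limit of the laws of $\Sigma_{t,\xi}$ as $t\to\infty$ is a probability measure. It is invariant under the shears $(x,y)\mapsto(x+sy,y)$, which are limits of rotations of $\xi$ by angles of order $e^{-2t}$. These shears change the vertical direction, so by (iv) and Fubini's theorem the limit is carried by vertically ergodic surfaces. Therefore
\[
\lim_{\rho\to\infty}\limsup_{T\to\infty}\EE\|A_\rho g-\Pi g\|=0 ;
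\]
indeed, any sequence of times $T$ has a subsequence along which these laws converge for every $\rho$, and the convergence of $h_\rho$ is uniform in probability over the compact set of limit laws, by Dini's argument and the inequality $h_{2\rho}\le h_\rho$ (we take $\rho$ to be a power of two).

On the other hand, Lemma~\ref{twopoint}, integrated over $p$ and $p'$, gives $\EE\langle\Pi g,g\rangle\to e^{-\kappa\lambda}$. So $k(UT)/\log T$ converges to the Cauchy law of scale $\kappa$. Theorem~\ref{main}(b) excludes $\kappa=0$.
\end{proof}

\section{Conclusions: implications for the localization of the counter}

The distribution of the counter does not settle down in any right triangle, including the golden-mean table of \cite{WCP}. Its width is of order $\log T$ for every angle, so Liouville angles are not exceptional in this respect. The distributions in \cite{WCP} were followed from $T=10^4$ to $T=10^8$, a range over which $\log T$ only doubles. This supports the explanation by slow growth proposed in \cite{HMSJO}, and it establishes, in distribution, the scale reported in \cite{HZ}.

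Some questions remain. Our theorems concern random initial conditions and do not single out explicit slopes. The lower bound concerns time averages rather than one fixed instant. We do not estimate the mean square of the counter. Finally, we do not know whether $K(UT)/\log T$ has a limit law for Diophantine angles, or whether such a law has the exponential tails seen in \cite{WCP}.

\end{document}
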